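\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Parametrized $\diamondsuit$ principles\\ from symmetries of an iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Pcal{\mathcal{P}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\Vbf{\mathbf{V}}
\newcommand\CH{\mathrm{CH}}
\newcommand\dom{\operatorname{dom}}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand\diamond{\diamondsuit}

\begin{document}

\maketitle

\begin{abstract}
We will give a short proof of the theorem of Moore, Hru\v{s}\'{a}k, and
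D\v{z}amonja that, after the usual countable support iterations, a Borel
cardinal invariant is at most $\omega_1$ exactly when its
$\diamond$-principle holds.
The guessing sequence is read directly from the generic filter with the help
of automorphisms, and the iteration never has to be factored.
The argument applies to iterations of any uncountable length and needs
only that $\omega_1$ is preserved.
\end{abstract}

\section{Introduction}

Jensen's principle $\diamond$ \cite{Jensen} predicts initial segments of
subsets of $\omega_1$ exactly, and so it is available only in the presence of
$\CH$.
The weak diamond of Devlin and Shelah \cite{DS} predicts a single bit of
information about each initial segment.
Moore, Hru\v{s}\'{a}k, and D\v{z}amonja \cite{MHD} turned this idea into a
family of principles, one for each Borel cardinal invariant $(A,B,E)$:
\begin{description}

\item[$\diamond(A,B,E)$]
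Each Borel $F:2^{<\omega_1} \to A$ admits a $g:\omega_1 \to B$ with the
property that, whenever $f \in 2^{\omega_1}$, the relation
$F(f \rest \delta) \mathrel{E} g(\delta)$ holds for stationarily many
$\delta$.

\end{description}
These principles owe much of their usefulness to the following result,
which reduces their verification in the standard models to the computation of
a cardinal.

\begin{thm} \cite[Theorem 6.6]{MHD} \label{original}
Let $\Pbb$ be the countable support iteration of Borel forcing notions
$\Qcal_\alpha$ $(\alpha < \omega_2)$, where each $\Qcal_\alpha$ is forcing
equivalent to $\Pcal(2)^+ \times \Qcal_\alpha$, and assume that $\Pbb$ is
proper.
For any Borel invariant $(A,B,E)$, the principle $\diamond(A,B,E)$ is forced
by $\Pbb$ if and only if $\<A,B,E\> \leq \omega_1$ is forced by $\Pbb$.
\end{thm}

Our aim is to give a short and self-contained proof of this theorem.
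The original proof \cite[Lemmas 6.8--6.12]{MHD} proceeds by factoring the
iteration.
It isolates a complete suborder of the first $\omega_1$ stages and identifies
the quotient as a nowhere c.c.c.\ tree which adds no countable sequences.
It then commutes this tree past the remaining stages and finally proves that
such a tree forces $\diamond(A,B,E)$ when $\<A,B,E\> \leq \omega_1$.
The later variants of the theorem due to Kostana \cite{Kostana} and to Brian
and Dow \cite{BD} rely on the same analysis and modify only its last
step.\footnote{Revised versions of the principles and their canonical models
are also the subject of work of Guzm\'an and Hru\v{s}\'ak reported in the
lecture \cite{GH}. We have not been able to compare their arguments with the
one given here.}

The proof below needs neither the suborder, nor the tree, nor any
rearrangement of the iteration.
The factors $\Pcal(2)^+$ give a generic filter one bit at each
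$\alpha < \omega_1$, and flipping a ground model set of these bits produces
another generic filter with the same extension.
The main observation, proved by an induction of a few lines, is that the value
of a name for a real is unaffected by flips which occur far enough out in
$\omega_1$.
To define $g(\delta)$, we go out far enough to protect a code for
$F \rest 2^\delta$ and list the filters obtained by flipping the next $\omega$
bits.
The $\xi$th of these filters guesses the $\xi$th member of a common witness to
$\<A,B,E\> \leq \omega_1$.
For suitable $\delta$ they all agree about $F(f \rest \delta)$, so one of them
guesses correctly.

Two ideas are taken from \cite{MHD}.
One is to obtain $g$ from the first $\omega_1$ bits.
The other, from Lemma 6.12 of that paper, is to settle the code for
$F \rest 2^\delta$ and then label $\omega_1$ alternatives by the members of a
witness.
Lifting symmetries through an iteration of definable forcings is a standard
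technique (see e.g.\ \cite{DF} or \cite{GKMS}), and Lemma \ref{local} is in
the spirit of the support arguments used for symmetric extensions.
What is new here, as far as we know, is that this lemma can replace the whole
factorization.
No result of \cite{MHD} is assumed.

Section \ref{defs:sec} recalls the definitions and states the theorem in the
slightly stronger form which we will prove.
Section \ref{flip:sec} contains three short lemmas on flipping bits.
Section \ref{guess:sec} constructs the guessing sequence.

We follow \cite{Kunen} for the basic theory of forcing.
The ground model is $\Vbf$, ``generic'' means generic over $\Vbf$, and
$q \leq p$ means that $q$ is stronger than $p$.
The value of a name $\dot x$ under a filter $G$ is $\dot x[G]$.
A \emph{real} is a subset of $\omega$.
Points of Polish spaces coded in $\Vbf$ are treated as reals by listing their
basic neighborhoods; this includes the spaces $2^\delta$ for
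$\delta < \omega_1$.
Borel sets are reinterpreted in extensions by means of their codes.
Finally, $\Pcal(2)^+$ is $\{\{0\},\{1\},\{0,1\}\}$, ordered by inclusion.

\section{Borel invariants and Borel iterations}
\label{defs:sec}

In this section we fix terminology and dispose of the easy half of the
theorem.

\begin{defn} \cite{Blass}, \cite{Vojtas}
A \emph{Borel invariant} $(A,B,E)$ consists of nonempty Borel subsets $A$ and
$B$ of Polish spaces and a Borel relation $E \subseteq A \times B$ such that
each member of $A$ is related to some member of $B$, while no single member of
$B$ serves for all of $A$.
A \emph{witness} is a set $X \subseteq B$ such that each $a \in A$ satisfies
$a \mathrel{E} b$ for some $b \in X$.
The least size of a witness is denoted $\<A,B,E\>$.
\end{defn}

As in \cite{MHD}, we call $F:2^{<\omega_1} \to A$ \emph{Borel} when all of the
maps $F \rest 2^\delta$ are Borel.
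The next proposition and its proof are from that paper.

\begin{prop} \label{easy}
If $\diamond(A,B,E)$ holds, then $\<A,B,E\> \leq \omega_1$.
\end{prop}

\begin{proof}
Take a Borel map $\varphi$ from $2^\omega$ onto $A$.
Put $F(t) = \varphi(t \rest \omega)$ for infinite $t$, and let $F$ be constant
on finite sequences.
The range of any $g$ provided by $\diamond(A,B,E)$ for this $F$ is a witness.
\end{proof}

A \emph{Borel forcing notion} is a partial order with a largest element whose
underlying set and order relation are Borel.
Let $\Pbb_\alpha$ $(\alpha \leq \lambda)$ be the countable support iteration of
Borel forcing notions $\Qcal_\alpha$ $(\alpha < \lambda)$ coded in $\Vbf$.
We regard a condition in $\Pbb_\alpha$ as a function $p$ whose domain is a
countable subset of $\alpha$, where $p(\beta)$ is a $\Pbb_\beta$-name for an
element of $\Qcal_\beta$.
Names which are forced to be equal are identified.
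Thus $q \leq p$ iff $\dom(q) \supseteq \dom(p)$ and $q \rest \beta$ forces
$q(\beta) \leq p(\beta)$ for all $\beta \in \dom(p)$.

If $G \subseteq \Pbb_\lambda$ is generic, we write $G \rest \alpha$ for
$G \cap \Pbb_\alpha$ and $G(\alpha)$ for the filter which $G$ induces on
$\Qcal_\alpha$ as computed in $\Vbf[G \rest \alpha]$.
We will use the standard fact that
\begin{equation} \label{member}
p \in G \quad \textrm{iff} \quad
p(\beta)[G] \in G(\beta) \textrm{ for all } \beta \in \dom(p).
\end{equation}
(If the right side holds, choose $q \in G$ which forces it, has
$\dom(q) \supseteq \dom(p)$, and either extends $p$ or is incompatible with
$p$.
For $\beta \in \dom(p)$, the condition $q \rest \beta$ forces that $q(\beta)$
and $p(\beta)$ are compatible.
Names for common extensions yield a condition below both $q$ and $p$, so
$q \leq p$.)
By induction, (\ref{member}) shows that $G \rest \alpha$ is determined by
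$\<G(\beta):\beta < \alpha\>$.

Since proper forcings preserve $\omega_1$, Theorem \ref{original} is a special
case of the following.

\begin{thm} \label{main}
Let $\lambda \geq \omega_1$ and let $\Pbb = \Pbb_\lambda$ be the countable
support iteration of Borel forcing notions $\Qcal_\alpha$ $(\alpha < \lambda)$.
Assume that $\Qcal_\alpha$ is forcing equivalent to
$\Pcal(2)^+ \times \Qcal_\alpha$ for each $\alpha < \omega_1$ and that $\Pbb$
preserves $\omega_1$.
For any Borel invariant $(A,B,E)$, the principle $\diamond(A,B,E)$ is forced
by $\Pbb$ if and only if $\<A,B,E\> \leq \omega_1$ is forced by $\Pbb$.
\end{thm}

\begin{remark}
The equivalence of the two orders is understood in the extension by
$\Pbb_\alpha$, where $\Qcal_\alpha$ is interpreted.
This is how the hypothesis is used in \cite{MHD}, and it is spelled out in
\cite{Kostana}.
No cardinal arithmetic is assumed in $\Vbf$.
\end{remark}

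\section{Flipping the bits of a generic filter}
\label{flip:sec}

We now begin the proof of Theorem \ref{main}.
Replacing iterands by equivalent ones gives an equivalent iteration, since
dense embeddings into their common Boolean completions can be applied
coordinate by coordinate.
So, as in \cite{MHD}, we may assume that $\Pbb$ is the iteration of the Borel
orders
$$\Rcal_\alpha = \begin{cases}
\Pcal(2)^+ \times \Qcal_\alpha & \textrm{if } \alpha < \omega_1, \\
\Qcal_\alpha & \textrm{if } \omega_1 \leq \alpha < \lambda.
\end{cases}$$
The letters $G$ and $K$ will denote generic filters on $\Pbb$.
For $\alpha < \omega_1$, the \emph{bit of $G$ at $\alpha$} is the unique
$i < 2$ such that $\{i\}$ is the first coordinate of some member of
$G(\alpha)$.
Let $\sigma$ be the automorphism of $\Rcal_\alpha$ which exchanges $\{0\}$
and $\{1\}$ in the first coordinate.

\begin{lem} \label{flip}
In $\Vbf$ there are automorphisms $\pi_s$ $(s \subseteq \omega_1)$ of $\Pbb$
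such that for every $G$, the generic filter $G^s = \pi_s[G]$ satisfies
$$G^s(\alpha) = \begin{cases}
\sigma[G(\alpha)] & \textrm{if } \alpha \in s, \\
G(\alpha) & \textrm{if } \alpha \in \lambda \setminus s.
\end{cases}$$
In particular $\Vbf[G^s] = \Vbf[G]$.
\end{lem}

\begin{proof}
We define $\pi_s$ on $\Pbb_\alpha$ by recursion on $\alpha$, so that it
preserves domains and commutes with restrictions.
Let $p \in \Pbb_\alpha$ and $\beta \in \dom(p)$.
The automorphism of $\Pbb_\beta$ already defined acts on names, and sends
$p(\beta)$ to a name $\tau$ with $\tau[\pi_s[H]] = p(\beta)[H]$ for all
generic $H \subseteq \Pbb_\beta$.
The filters $H$ and $\pi_s[H]$ generate the same model and therefore interpret
the code for $\Rcal_\beta$ as the same order.
Hence $\tau$ again names an element of $\Rcal_\beta$.
Let $\pi_s(p)(\beta)$ be a name for $\sigma(\tau)$ if $\beta \in s$, and let it
be $\tau$ otherwise.

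In each coordinate $\beta$ this permutes the names for elements of
$\Rcal_\beta$.
Moreover $q \rest \beta$ forces $q(\beta) \leq p(\beta)$ iff
$\pi_s(q \rest \beta)$ forces $\pi_s(q)(\beta) \leq \pi_s(p)(\beta)$.
So $\pi_s$ is an automorphism of $\Pbb_\alpha$, and by its definition it has
the stated effect on generic filters.
\end{proof}

\begin{notn}
For $\gamma < \omega_1$ define the following sets in $\Vbf[G]$:
\begin{align*}
N_\gamma(G) & = \{G^s : s \in \Vbf,\ s \subseteq [\gamma,\omega_1)\}, \\
O_\gamma(G) & = \{G^s : s \in \Vbf,\ s \subseteq [\gamma,\gamma+\omega)\}.
\end{align*}
A name $\dot x$ is \emph{constant on} a set of generic filters if
$\dot x[K]$ is the same for all $K$ in the set.
\end{notn}

A generic filter is determined by its coordinates, so
$(G^s)^t = G^{s \triangle t}$.
Consequently, if $K \in O_\gamma(G)$, then
\begin{equation} \label{orbit}
O_\gamma(K) = O_\gamma(G) \quad \textrm{and} \quad
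N_\beta(K) = N_\beta(G) \textrm{ for all } \beta \leq \gamma.
\end{equation}
Note also that $N_\gamma(G)$ shrinks as $\gamma$ grows.
The next lemma is the heart of the proof.

\begin{lem} \label{local}
For every $G$ and every $\Pbb$-name $\dot x$ for a real, there is a
$\gamma < \omega_1$ such that $\dot x$ is constant on $N_\gamma(G)$.
\end{lem}

\begin{proof}
We work in $\Vbf[G]$, where countable subsets of $\omega_1$ are still bounded,
and prove this for $\Pbb_\alpha$-names by induction on $\alpha \leq \lambda$.

First consider any $p \in G \rest \alpha$.
For each of the countably many $\beta \in \dom(p)$, the inductive hypothesis
applies to $p(\beta)$, which is a $\Pbb_\beta$-name for a real.
So there is a $\gamma_p < \omega_1$, larger than every element of
$\dom(p) \cap \omega_1$, such that all of these names are constant on
$N_{\gamma_p}(G)$.
If $K \in N_{\gamma_p}(G)$ and $\beta \in \dom(p)$, then
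$$p(\beta)[K] = p(\beta)[G] \in G(\beta) = K(\beta).$$
By (\ref{member}), $p$ belongs to every $K \in N_{\gamma_p}(G)$.

Now, given a $\Pbb_\alpha$-name $\dot x$ for a real, choose
$p_n \in G \rest \alpha$ deciding whether $n \in \dot x$, and let
$\gamma = \sup_n \gamma_{p_n}$.
\end{proof}

We will also need a way of listing $O_\gamma(G)$ on which all of its members
agree.
Let $D_\gamma$ be the set of $p \in \Pbb$ such that, for each
$\alpha \in [\gamma,\gamma+\omega)$, we have $\alpha \in \dom(p)$ and the first
coordinate of $p(\alpha)$ is forced to be a singleton.
This set is dense: add the interval to the domain of a condition and modify
each name there so that a first coordinate $\{0,1\}$ is replaced by $\{0\}$.
Fix a well ordering of $\Pbb$ in $\Vbf$, and let $m_\gamma(K)$ be the least
element of $K \cap D_\gamma$.

\begin{lem} \label{list}
The set $O_\gamma(G)$ is uncountable in $\Vbf[G]$, and $m_\gamma$ is
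one-to-one on it.
\end{lem}

\begin{proof}
For different $s$ the filters $G^s$ have different bits.
Since $\Vbf$ contains at least $\omega_1$ subsets of $[\gamma,\gamma+\omega)$
and $\omega_1$ is preserved, the first assertion follows.

Any two distinct members of $O_\gamma(G)$ have the form $K$ and $K^s$ with
$\emptyset \neq s \subseteq [\gamma,\gamma+\omega)$.
Let $\alpha = \min s$, so that $K \rest \alpha = K^s \rest \alpha$.
If $p \in D_\gamma$ belonged to both filters, they would give $p(\alpha)$ the
same value and hence have the same bit at $\alpha$.
This contradicts $\alpha \in s$.
\end{proof}

Thus $m_\gamma$ induces a well ordering of $O_\gamma(G)$ of type at least
$\omega_1$.
We call the sequence of its first $\omega_1$ elements the
\emph{canonical list} of $O_\gamma(G)$.
It depends only on $\gamma$ and on the set $O_\gamma(G)$.

\section{The guessing sequence construction}
\label{guess:sec}

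It remains to put the lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{easy}.
For the other, fix names $\dot b_\xi$ $(\xi < \omega_1)$ which are forced to
enumerate a witness for $(A,B,E)$, possibly with repetitions.
Let $\dot F$ be a name for a Borel map from $2^{<\omega_1}$ to $A$.
For each $\delta < \omega_1$, let $\dot r_\delta$ name a real which codes
$\dot F \rest 2^\delta$.

Given $G$ and $\delta < \omega_1$, use Lemma \ref{local} to find the least
$\gamma \geq \delta$ such that $\dot r_\delta$ is constant on $N_\gamma(G)$.
Let $\<K_\xi:\xi < \omega_1\>$ be the canonical list of $O_\gamma(G)$, and set
$$g_G(\delta) = \begin{cases}
\dot b_\xi[K_0] & \textrm{if } G = K_\xi, \\
\dot b_0[G] & \textrm{if $G$ is not on the list.}
\end{cases}$$
This defines $g_G:\omega_1 \to B$ in $\Vbf[G]$, uniformly from $G$ and
parameters in $\Vbf$.
Hence there is a name $\dot g$ with $\dot g[G] = g_G$ for every $G$.
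By (\ref{orbit}), carrying out the definition at $\delta$ with any member of
$O_\gamma(G)$ in place of $G$ produces the same $\gamma$ and the same list.
Therefore
\begin{equation} \label{all}
\dot g[K_\xi](\delta) = \dot b_\xi[K_0] \quad
\textrm{for every } \xi < \omega_1.
\end{equation}

Let $\dot f$ name an element of $2^{\omega_1}$ and let $\dot C$ name a closed
unbounded subset of $\omega_1$.
Suppose, toward a contradiction, that some condition $p$ forces
$\dot F(\dot f \rest \delta) \mathrel{E} \dot g(\delta)$ to fail for all
$\delta \in \dot C$.
Take $G$ containing $p$, and work in $\Vbf[G]$.
Write $F$, $f$, and $C$ for the values of $\dot F$, $\dot f$, and $\dot C$
under $G$.

For each $\alpha < \omega_1$, a single name for a real codes
$\dot f \rest \alpha$, $\dot C \cap \alpha$, and whether $p$ is in the generic
filter.
By Lemma \ref{local} this name is constant on $N_{h(\alpha)}(G)$ for some
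$h(\alpha) < \omega_1$.
Let $\delta < \omega_1$ be a limit point of $C$ which is closed under $h$.
Then every $K \in N_\delta(G)$ satisfies
\begin{equation} \label{agree}
p \in K, \qquad \dot f[K] \rest \delta = f \rest \delta, \qquad
\delta \in \dot C[K].
\end{equation}
The last of these holds because $\dot C[K]$ is closed and agrees with $C$
below $\delta$.

Now let $\gamma$ and $\<K_\xi:\xi < \omega_1\>$ be as in the definition of
$g_G(\delta)$, and put $a = F(f \rest \delta)$.
Since $K_0$ is generic and $a \in \Vbf[G] = \Vbf[K_0]$, there is a $\xi$ with
$a \mathrel{E} \dot b_\xi[K_0]$.
Consider the filter $K = K_\xi$.
It lies in $N_\gamma(G) \subseteq N_\delta(G)$, so it satisfies (\ref{agree})
and $\dot r_\delta[K] = \dot r_\delta[G]$.
Together with (\ref{all}), this gives
$$\dot F[K]\bigl(\dot f[K] \rest \delta\bigr) = a
\qquad \textrm{and} \qquad
\dot g[K](\delta) = \dot b_\xi[K_0].$$
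So $K$ is a generic filter containing $p$ under which $\dot g$ guesses
correctly at a point of $\dot C$.
This contradicts the choice of $p$.
\end{proof}

\begin{remark}
It is known that the models of Theorem \ref{original} satisfy the principle for
many maps $F$ which are not Borel (see \cite{Kostana}).
This can also be seen from the proof above.
Suppose only that each $F \rest 2^\delta$ is ordinal definable from a real.
Let $\dot r_\delta$ name a pair $(r,\eta)$ such that $F \rest 2^\delta$ is the
$\eta$th set in the canonical well ordering of the sets ordinal definable from
the real $r$.
The ordinal $\eta$ is decided by a single condition in $G$, so by Lemma
\ref{local} this name too is constant on some $N_\gamma(G)$.
All filters in $N_\gamma(G)$ generate the same model and hence decode the pair
in the same way.
The rest of the argument is unchanged.
\end{remark}

\end{document}
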